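\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\de}{\delta}
\newcommand{\te}{\theta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\exn}{{\bf E}\,}
\newcommand{\pr}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\exq}{{\bf E}_{\bf Q}}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pto}{\xrightarrow{p}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemo}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\begin{document}

\title{On the height of random recursive trees\\ in an arbitrary environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A recursive tree is grown by joining each new vertex, by an edge of random
length, to an earlier vertex chosen with probability proportional to its
weight. We determine the height of this tree for an arbitrary sequence of
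weights. An explicit deterministic recursion gives every upper tail probability
of the height to within a factor of five. For bounded edge lengths, the height
fluctuates no more than the depth of a single vertex, up to absolute constants.
For unit lengths it always obeys a strong law of large numbers and, whenever it
grows faster than $\ln\ln n$, it is asymptotically equal to the value of an
explicit extremal problem with entropy constraints. For independent identically
distributed weights, the height divided by $\ln n$ tends to $e$ if the weights
have a finite mean, to $e^\gamma$ ($\gamma$ being Euler's constant) if their
tail is equivalent to $c/x$, and to $1$ if the tail is regularly varying with
index in $(-1,0]$.
\end{abstract}

\section{Introduction}
\label{Sec1}

The following model was introduced by Borovkov and Vatutin~\cite{BV}. Vertices
$v(0),v(1),\dots$ carry positive weights $w(0),w(1),\dots$, which form the
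environment. Put
$$
W_n:=\sum_{j=0}^n w(j),\qquad p_j:=\frac{w(j)}{W_j},\quad j\ge1 .
$$
The tree $T_0$ is the root $v(0)$. To obtain $T_j$ from $T_{j-1}$, one draws an
index $j^*\in\{0,\dots,j-1\}$, equal to $i$ with probability $w(i)/W_{j-1}$,
and joins $v(j)$ to $v(j^*)$ by an edge of length $Y(j)\ge0$. The lengths are
independent of the environment, and, given the environment, all the random
variables (r.v.'s) $j^*$ and $Y(j)$ are independent. Note that $\{p_j\}$ can be
any sequence in $(0,1)$.

The depths of the vertices and the height of $T_n$ are
$$
D_0:=0,\qquad D_j:=D_{j^*}+Y(j),\qquad H_n:=\max_{0\le j\le n}D_j .
$$
It was shown in~\cite{BV} that, in every environment, $D_n$ is distributed as a
sum of independent r.v.'s. The aim of this paper is to describe $H_n$ in the
same generality.

The height has so far been found for particular classes of weights, with
$Y(j)\equiv1$. If $w(j)\equiv1$, then $H_n\sim e\ln n$~\cite{Dev,Pit};
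see~\cite{ABF} for the correction terms and~\cite{CM} for large deviations.
S\'enizergues~\cite{Sen} found the limit of $H_n/\ln n$ when
$W_n=cn^\lambda(1+O(n^{-\ep}))$ and the individual weights satisfy a moment
condition. He also showed that $H_n\sim\sum_{j\le n}p_j$ when this sum grows
faster than $\ln n$. Pain and S\'enizergues determined $H_n$ up to a tight term
in the polynomial case~\cite{PS1}. In~\cite{PS2} they gave general criteria for
upper and lower bounds and made them match in several regularly varying
sub-polynomial regimes, where the height can be of order $\ln n/\ln\ln n$,
$(\ln n)^\beta$, $\ln\ln n$ or $\ln\ln\ln n$. The two-sided results
of~\cite{PS1,PS2} assume precise asymptotics for $W_n$, together with
$\sum_{j\ge n}p_j^2=O(1/n)$ or a stronger condition. In the regimes where they
give several terms of an expansion, they are finer than the general asymptotic
formulae below. Our general results make no assumption on the weights.

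Section~\ref{Sec2} concerns the distribution of $H_n$. Theorem~\ref{Ttail}
shows that a nonlinear version of the recursion for the depth gives
$\pr(H_n\ge x)$ to within a factor of five, for all $n$ and $x$, all weights
and all distributions of the edge lengths. Theorem~\ref{Tconc} is a
Bernstein-type inequality for $H_n$ about a centre $h_n$ read off from this
recursion. For unit lengths it implies that $\Var H_n\le C(1+\Var D_{n+1})$ and
$H_n/h_n\to1$ a.s.\ in every environment, and that $H_n-h_n$ is tight whenever
the weights are summable.

Section~\ref{Sec3} is about the size of $h_n$ when $Y(j)\equiv1$.
Theorem~\ref{Tvar} shows that, whenever the height grows faster than
$\ln\ln n$,
$$
H_n\sim\max\biggl\{\sum_{j=1}^nq_j:\ 0\le q_j\le
\exp\Bigl(-\sum_{i<j}\ka(q_i,p_i)\Bigr)\text{ for all }j\le n\biggr\}
\quad\text{a.s.},
$$
where $\ka$ is the relative entropy of two Bernoulli laws. The threshold
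$\ln\ln n$ is the best possible. Theorem~\ref{Tstretch} treats the second term
of the height for weights such as $e^{j^\alpha}$, and finds a transition at
$\alpha=1/2$.

In Section~\ref{Sec4} the weights are independent and identically distributed
(i.i.d.). Theorem~\ref{Tiid} implies that, if $\pr(w(0)>x)\sim cx^{-\alpha}$,
then $H_n/\ln n$ converges a.s.\ to $e$, $e^\gamma=1.781\dots$ or $1$ according
as $\alpha>1$, $\alpha=1$ or $\alpha<1$.

Several of our tools have antecedents. We build the tree backwards in time, as
a coalescent; see~\cite{ABE} for a coalescent construction of the uniform tree
and~\cite{MUB} for the joint law of two ancestral lines in the weighted one.
Comparing the number of blocks of a coalescent with the solution of a
deterministic equation is familiar from~\cite{BBL}. Lemma~\ref{Lneg}(ii) is an
inequality of van den Berg--Kesten type~\cite{BK}, and Theorem~\ref{Ttail} is
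in the spirit of Lyons' two-sided estimate for percolation on trees~\cite{Ly}.
Extremal problems with cumulative entropy constraints describe the maxima of
generalized random energy models and of time-inhomogeneous branching random
walks~\cite{BoK,Mal}. The analogy between those models and weighted recursive
trees was pointed out, as a heuristic, in~\cite{PS2}.

In Sections~\ref{Sec2} and~\ref{Sec3} the weights are fixed numbers. For random
weights, the results of these sections hold conditionally on the environment.
The letter $C$ denotes absolute constants, and $I\{A\}$ is the indicator of~$A$.

\section{The distribution of $H_n$}
\label{Sec2}

\subsection{The basic recursion}

Let $I_1,I_2,\dots$ be indicators with $\pr(I_j=1)=p_j$, independent of each
other and of the lengths, and set
$$
S_0:=0,\qquad S_k:=\sum_{j=1}^kI_jY(j).
$$
By a {\em sampled vertex\/} of $T_k$ we mean one drawn with the probabilities
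$w(j)/W_k$, independently of $T_k$. Its depth is distributed as $S_k$. Indeed,
with probability $p_k$ it is $v(k)$, whose parent is a sampled vertex of
$T_{k-1}$, and otherwise it is itself a sampled vertex of $T_{k-1}$. This is
the representation from Remark~1 in~\cite{BV}.

Fix $n\ge1$ and put
$$
G_k(z):=\min\{p_kz,\ 1-(1-p_k)^z\},\qquad 0\le z\le\infty .
$$
This function is concave and nondecreasing, and it equals $1-(1-p_k)^z$ for
$z=0,1,2,\dots,\infty$. Define functions $u_n,u_{n-1},\dots,u_0$ (all depending
on $n$) by setting $u_k(x):=\infty$ for $x\le0$ and, for $x>0$,
\begin{equation}
u_n(x):=0,\qquad
u_{k-1}(x):=(1-p_k)u_k(x)+\exn G_k\bigl(u_k(x-Y(k))\bigr).
\label{rec}
\end{equation}
By induction, $u_k$ is nonincreasing and $u_k(x)\le n-k$ for $x>0$. With $p_kz$
in place of $G_k(z)$, the recursion becomes the linear one satisfied by
$\pr(S_n-S_k\ge x)$.

\begin{theo}
\label{Ttail}
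For any weights, any distributions of the edge lengths, and all $n\ge1$, $x>0$,
$$
\tfrac15\min\{1,u_0(x)\}\le\pr(H_n\ge x)\le u_0(x).
$$
\end{theo}

The proof uses two lemmas. Put
$$
g(z):=1-e^{-z},\qquad \bar u_k(x):=(u_k(x)-1)_+ .
$$
The function $G_k(z)$ corresponds to a fixed number $z$ of trials with success
probability $p_k$, and $g(p_kz)$ to a Poisson number of trials. The first lemma
says that passing from one to the other costs a single unit in total, however
many steps are made.

\begin{lemo}
\label{Lone}
For $x>0$ and $1\le k\le n$,
$$
\bar u_{k-1}(x)\le(1-p_k)\bar u_k(x)+\exn g\bigl(p_k\bar u_k(x-Y(k))\bigr).
$$
\end{lemo}

\begin{proof}
Write $p=p_k$ and $c=-p^{-1}\ln(1-p)$, so that $1\le c\le(1-p)^{-1}$. By the
concavity of $g$,
$$
G_k(1+z)\le p+(1-p)g(cpz)\le p+(1-p)c\,g(pz)\le p+g(pz).
$$
It remains to substitute $u_k\le1+\bar u_k$ in~\eqref{rec}.
\end{proof}

Let $F_k$ be the forest obtained from $T_n$ by deleting $v(0),\dots,v(k)$,
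considered together with the lengths $Y(j)$, $k<j\le n$. Its roots are the
vertices $v(j)$ with $j^*\le k<j$. The {\em reach\/} $\xi_j$ of $v(j)$ is
$Y(j)$ plus the height of the subtree of $T_n$ rooted at $v(j)$. Let $N_k(x)$,
$x>0$, be the number of roots of $F_k$ with reach at least $x$, and put
$N_k(x):=\infty$ for $x\le0$. Then
$$
\{H_n\ge x\}=\{N_0(x)\ge1\}.
$$
Since the indices $j^*$ are independent, we have the following property.

\medskip
\noindent(F) {\em Given $F_k$, the tree $T_k$ has its unconditional law, and
the parents of the roots of $F_k$ are independently sampled vertices of $T_k$.}
\medskip

In particular, $F_{k-1}$ arises from $F_k$ by adding the new root $v(k)$ and
attaching each old root to it independently with probability $p_k$.

Let $\mu$ be a finitely supported measure on $\R$ of total mass $|\mu|\le1$.
Put $\Phi_k(\mu):=0$ if $\mu$ charges $(-\infty,0]$, and otherwise
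$$
\Phi_k(\mu):=\exn\prod_{j:\ v(j)\text{ is a root of }F_k}
\bigl(1-\mu((0,\xi_j])\bigr).
$$
To interpret this, give each root independently the mark $x$ with probability
$\mu(\{x\})$, and no mark with probability $1-|\mu|$. Then $\Phi_k(\mu)$ is the
probability that every marked root has reach smaller than its mark.

\begin{lemo}
\label{Lneg}
For $0\le k\le n$ one has

{\rm(i)} $\Phi_k(\mu)\le\exp\bigl(-\int\bar u_k\,d\mu\bigr)$;

{\rm(ii)} $\Phi_k(\mu+\nu)\le\Phi_k(\mu)\Phi_k(\nu)$ whenever
$|\mu|+|\nu|\le1$.
\end{lemo}

\begin{proof}
Both assertions are trivial if $k=n$ or if one of the measures charges
$(-\infty,0]$. Assume that they hold for some $k\ge1$, and let $\mu,\nu$ be
carried by $(0,\infty)$. Write $p=p_k$, $Y=Y(k)$, $\mu'=(1-p)\mu$,
$\nu'=(1-p)\nu$, and let $\de_x$ be the unit mass at $x$.

If $v(k)$ has the mark $x$ in $F_{k-1}$, pass the mark $x-Y$ on to the roots of
$F_k$ attached to it. We have $\xi_k<x$ if and only if $x-Y>0$ and all these
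roots have reach smaller than $x-Y$. Conditioning on the mark of $v(k)$ and on
$Y$ therefore gives
\begin{equation}
\Phi_{k-1}(\mu)=(1-|\mu|)\Phi_k(\mu')
+\int\exn\Phi_k(\mu'+p\de_{x-Y})\,\mu(dx).
\label{phirec}
\end{equation}
By the induction hypothesis, the right-hand side does not exceed
$$
\exp\Bigl(-\int\bar u_k\,d\mu'\Bigr)
\Bigl(1-\int\exn g\bigl(p\bar u_k(x-Y)\bigr)\,\mu(dx)\Bigr).
$$
The inequality $1-t\le e^{-t}$ and Lemma~\ref{Lone} now yield (i) for $k-1$.

Next put $a=\Phi_k(\mu')$, $b=\Phi_k(\nu')$, $a_1=a-\Phi_{k-1}(\mu)$ and
$b_1=b-\Phi_{k-1}(\nu)$. Since $\Phi_k$ is nonincreasing, \eqref{phirec} shows
that $a_1,b_1\ge0$. The integral in~\eqref{phirec} equals $|\mu|a-a_1$.
Applying~\eqref{phirec} to $\mu+\nu$ and using (ii) for $k$, we get
\begin{align*}
\Phi_{k-1}(\mu+\nu)
&\le(1-|\mu|-|\nu|)ab+(|\mu|a-a_1)b+a(|\nu|b-b_1)\\
&=ab-a_1b-ab_1\le(a-a_1)(b-b_1),
\end{align*}
which is (ii) for $k-1$.
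\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ttail}]
By (F), for $x>0$,
$$
\exn N_{k-1}(x)=(1-p_k)\exn N_k(x)+\exn G_k\bigl(N_k(x-Y(k))\bigr).
$$
As $Y(k)$ is independent of $F_k$, Jensen's inequality and backward induction
give $\exn N_k(x)\le u_k(x)$. This proves the upper bound.

For the lower bound, put $P_k(x):=\pr(N_k(x)\ge1)=1-\Phi_k(\de_x)$. We will
show by backward induction that
\begin{equation}
P_k(x)\ge\tfrac15\min\{2,u_k(x)\}.
\label{claim}
\end{equation}
This is clear if $k=n$ or $x\le0$. Keeping in the product defining $\Phi_k$
only a factor with the largest reach, we see that
\begin{equation}
1-\Phi_k(\mu)\ge\int P_k\,d\mu .
\label{top}
\end{equation}

Assume~\eqref{claim} for some $k\ge1$, and fix $x>0$. If $u_{k-1}(x)\ge2$, then
$P_{k-1}(x)\ge g(1)>2/5$ by Lemma~\ref{Lneg}(i). So let $u_{k-1}(x)<2$. For
$y\ge0$ write
$$
p=p_k,\quad a=u_k(x),\quad b=u_k(x-y),\quad
\pi=1-\Phi_k\bigl((1-p)\de_x+p\de_{x-y}\bigr).
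$$
Then $a\le b$ and $(1-p)a<2$. In view of~\eqref{rec} and~\eqref{phirec}, it
suffices to prove that
\begin{equation}
\pi\ge\tfrac15(1-p)a+\tfrac15G_k(b).
\label{step}
\end{equation}
If $b\le2$, this follows from~\eqref{claim}, \eqref{top} and $G_k(b)\le pb$.

Let $b>2$. Then $\bar u_k(x-y)\ge b/2$, and Lemma~\ref{Lneg}(i) gives
$$
1-\Phi_k(p\de_{x-y})\ge g(pb/2)\ge g(1/2)\min\{1,pb\}\ge\tfrac13G_k(b).
$$
Moreover,
$$
1-\Phi_k((1-p)\de_x)\ge s:=\tfrac15(1-p)a .
$$
For $a\le2$ this is a consequence of~\eqref{claim} and~\eqref{top}. For $a>2$
the left-hand side is at least $g((1-p)a/2)\ge g(1)(1-p)a/2\ge s$. Since
$s<2/5$, Lemma~\ref{Lneg}(ii) now yields
$$
\pi\ge1-(1-s)\bigl(1-\tfrac13G_k(b)\bigr)\ge s+\tfrac15G_k(b).
$$
This is~\eqref{step}, and the theorem follows from~\eqref{claim} with $k=0$.
\end{proof}

\subsection{The fluctuations of $H_n$}

Assume now that $0\le Y(j)\le1$ for all $j$. Put
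$$
A_k:=\exn S_k,\qquad \si_n^2:=\Var S_n,\qquad
\Delta(z):=\si_n\sqrt{2z}+z,
$$
and note that $\si_n^2\le A_n$ and $\si_n^2\le\Var D_{n+1}$. For $L>0$ define
$$
h_n(L):=\sup\{A_k+x:\ 0\le k\le n,\ u_k(x)\ge L\},\qquad h_n:=h_n(1).
$$
Since $u_n(0)=\infty$ and $u_k(x)=0$ for $x>n-k$, we have
$A_n\le h_n(L)\le n$.

\begin{theo}
\label{Tconc}
If $0\le Y(j)\le1$, then for any weights and all $n\ge1$, $z>0$,
$$
\pr\bigl(|H_n-h_n|>1+2\si_n\sqrt{2z}+2z\bigr)\le3e^{-z}.
$$
\end{theo}

We will use Bernstein's inequality in its maximal form: for either choice of
sign,
\begin{equation}
\pr\Bigl(\max_{k\le j\le n}\pm(S_j-S_k-A_j+A_k)\ge\Delta(z)\Bigr)\le e^{-z}.
\label{bern}
\end{equation}
It implies that $h_n(L)$ depends only weakly on the level $L$.

\begin{lemo}
\label{Llevel}
For all $L,z>0$ one has $h_n(Le^{-z})\le h_n(L)+1+\Delta(z)$.
\end{lemo}

\begin{proof}
Let $A_k+x>h_n(L)+1+\Delta(z)$. The same then holds with some $z'>z$ in place
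of $z$. Put $X_j:=x-(S_j-S_k)$, and let $\tau$ be the first $j\in[k,n]$ with
$A_j+X_j\le h_n(L)+1$ ($\tau=\infty$ if there is none). The sequence $A_j+X_j$
decreases by at most one at each step, so $A_j+X_j>h_n(L)$ for all
$j\le\tau\wedge n$. For these $j$ we therefore have $u_j(X_j)<L$ and, in
particular, $X_j>0$.

By~\eqref{rec} and the bound $G_j(t)\le p_jt$, the sequence $u_j(X_j)$ stopped
at $\tau$ is a submartingale. Since $u_n(X_n)=0$ on $\{\tau=\infty\}$, we get
from~\eqref{bern} that
$$
u_k(x)\le L\,\pr(\tau\le n)\le Le^{-z'}<Le^{-z},
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tconc}]
If $x>h_n+1+\Delta(z)$, then $u_0(x)<e^{-z}$ by Lemma~\ref{Llevel}. Hence
Theorem~\ref{Ttail} gives $\pr(H_n>h_n+1+\Delta(z))\le e^{-z}$.

Now fix $\ep>0$. By Lemma~\ref{Llevel} with $L=e^z$, there are $k$ and $x$ such
that
$$
u_k(x)\ge e^z,\qquad A_k+x\ge h_n-1-\Delta(z)-\ep .
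$$
Suppose that $x>0$. By Lemma~\ref{Lneg}(i),
$\pr(N_k(x)=0)\le\exp(1-e^z)\le e^{-z}$. If $N_k(x)\ge1$, let $v(j)$ be the
first root of $F_k$ with $\xi_j\ge x$. Then $H_n\ge D_{j^*}+x$ and, by (F), the
conditional law of $D_{j^*}$ given $F_k$ is that of $S_k$. So~\eqref{bern}
yields
$$
\pr\bigl(H_n<A_k+x-\Delta(z)\bigr)\le2e^{-z}.
$$
This holds for $x\le0$ as well, because $H_n$ is at least the depth of a
sampled vertex of $T_k$. Letting $\ep\to0$ completes the proof.
\end{proof}

\begin{coro}
\label{Clln}
If $0\le Y(j)\le1$, then
\begin{equation}
\exn(H_n-h_n)^2\le C(1+\si_n^2).
\label{var}
\end{equation}
In particular, $H_n-h_n$ is tight if $\sum_jw(j)<\infty$. If $Y(j)\equiv1$,
then for any weights $h_n\to\infty$ and $H_n/h_n\to1$ a.s.
\end{coro}

\begin{proof}
Integrating the bound of Theorem~\ref{Tconc} gives~\eqref{var}. The tightness
follows since $\si_n^2\le W_n/w(0)$.

Let $Y(j)\equiv1$ and $m_n:=\exn H_n$, so that $m_n\ge A_n\ge\si_n^2$. We claim
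that $m_n\to\infty$. This is clear if $A_n\to\infty$. Otherwise
$w(0)/W_n=\prod_{j\le n}(1-p_j)$ has a positive limit, so every vertex a.s.\
gets a child and $H_n\to\infty$.

By~\eqref{var}, $h_n\sim m_n$ and $\Var H_n\le C(1+m_n)$. As
$0\le m_{n+1}-m_n\le1$, there are $n_i$ with $i^2\le m_{n_i}\le i^2+1$.
Chebyshev's inequality and the Borel--Cantelli lemma give
$H_{n_i}/m_{n_i}\to1$ a.s., and the monotonicity of $H_n$ and $m_n$ extends
this to the whole sequence.
\end{proof}

\begin{rema}
Both terms in~\eqref{var} are needed, even when $Y(j)\equiv1$. Fix
$p_1,\dots,p_m$, take $n=2m+1$ and let $p_{m+1},\dots,p_n\to1$. Then
$H_n=D_{m+1}+m$ with probability tending to one, so that
$\Var H_n/\si_n^2\to1$. On the other hand, if $n$ is large, $p_1=1/n$ and
$p_2,\dots,p_n\to0$, then $\si_n$ is small, while $H_n$ takes the values $1$
and $2$ with probabilities close to $1/e$ and $1-1/e$.
\end{rema}

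\section{The growth rate of $H_n$ for unit edge lengths}
\label{Sec3}

For the rest of the paper $Y(j)\equiv1$. Then $A_n=\sum_{j\le n}p_j$ and
$u_k(x)=u_k(\lceil x\rceil)$, so the supremum defining $h_n(L)$ is attained at
an integer $x\ge0$.

\subsection{The entropy formula}

For $q\in[0,1]$ and $p\in(0,1)$ let
$$
\ka(q,p):=q\ln\frac qp+(1-q)\ln\frac{1-q}{1-p}\ge0,\qquad 0\ln0:=0 .
$$
Given $q_1,\dots,q_n\in[0,1]$, write $\ka_j:=\ka(q_j,p_j)$ and
$K_j:=\ka_1+\dots+\ka_j$, $K_0:=0$. Call the sequence {\em admissible\/} if
$$
q_j\le e^{-K_{j-1}},\qquad j=1,\dots,n,
$$
and put
$$
V_n:=\max\{q_1+\dots+q_n:\ (q_1,\dots,q_n)\text{ is admissible}\}.
$$
The sequences $(p_1,\dots,p_n)$ and $(1,0,\dots,0)$ are admissible, so
$V_n\ge\max\{A_n,1\}$.

Informally, $q_j$ is the probability that $v(j)$ lies on the highest branch. It
cannot exceed the probability, roughly $e^{-K_{j-1}}$, that the ancestral line
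of $v(j)$ looks like an initial part of that branch.

\begin{theo}
\label{Tvar}
Put $\ell_n:=\ln(2+V_n+\ln n)$. For any weights and all $n\ge1$,
$$
|h_n-V_n|\le C\bigl(\sqrt{V_n\ell_n}+\ell_n\bigr).
$$
\end{theo}

Combining this with Corollary~\ref{Clln}, we obtain

\begin{coro}
\label{Cvar}
The conditions $h_n/\ln\ln n\to\infty$ and $V_n/\ln\ln n\to\infty$ are
equivalent, and they imply that $H_n/V_n\to1$ a.s.
\end{coro}

We begin with some elementary bounds. For any $\te>0$,
\begin{equation}
\ka(q,p)\ge q\ln\frac qp-q+p\ge\te q-(e^\te-1)p .
\label{kl}
\end{equation}
Hence, for $B\subset\{1,\dots,n\}$ and $b\ge0$,
\begin{equation}
\sum_{j\in B:\,K_j\le b}q_j\le
\frac1\te\Bigl(b+(e^\te-1)\sum_{j\in B}p_j\Bigr).
\label{budget}
\end{equation}
Further, for an admissible sequence
\begin{equation}
\sum_{j:\,K_j>\ln n}q_j\le2,
\label{cap}
\end{equation}
since all the terms of this sum except the first are at most $1/n$.

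The next lemma bounds the solution of~\eqref{rec} from below in terms of the
indicators $I_j$.

\begin{lemo}
\label{Lstop}
Let $0\le k<n$, and let $r\ge1$ be an integer. There is a stopping time $\tau$
for $I_{k+1},\dots,I_n$, with values in $\{k+1,\dots,n,\infty\}$, such that
$I_\tau=1$ if $\tau<\infty$, $\tau\le j$ whenever $S_j-S_k\ge r$ $(j\le n)$,
and
$$
u_k(r)\ge\frac1{2r}\,\exn\bigl[p_\tau^{-1};\,\tau\le n\bigr].
$$
\end{lemo}

\begin{proof}
Put $X_j:=r-(S_j-S_k)$, and let $\tau$ be the first $j>k$ with $I_j=1$ and
$p_ju_j(X_j)\ge1/r$. As $u_j(0)=\infty$, this time has the first two
properties.

Let $\lambda:=1-1/(2r)$. Since $g$ is increasing and $g(t)\ge t(1-t/2)$,
$$
G_j(z)\ge g(p_jz)\ge\lambda\min\{p_jz,1/r\}.
$$
Define $Z_j:=\lambda^{S_j-S_k}u_j(X_j)$ for $j<\tau$ and
$Z_j:=\lambda^{S_\tau-S_k}/(rp_\tau)$ for $j\ge\tau$. On $\{\tau\ge j\}$, the
conditional expectation of $Z_j$ given $I_{k+1},\dots,I_{j-1}$ equals
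$$
\lambda^{S_{j-1}-S_k}\Bigl[(1-p_j)u_j(X_{j-1})
+\lambda\min\{p_ju_j(X_{j-1}-1),1/r\}\Bigr]\le Z_{j-1}.
$$
Thus $u_k(r)\ge\exn Z_n\ge\lambda^rr^{-1}\exn[p_\tau^{-1};\,\tau\le n]$, and
$\lambda^r\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tvar}]
Write $V=V_n$, $\ell=\ell_n$ and $R=\sqrt{V\ell}+\ell$; note that
$R\ge\ell>1$. Take $\te=\min\{1,\sqrt{\ell/V}\}$. Since
$e^\te-1\le\te+\te^2$ and $\si_n^2\le V$, we have
\begin{equation}
\frac{\ell+(e^\te-1)a}{\te}\le a+2R\quad\text{for }0\le a\le V,
\qquad \Delta(8\ell)\le8R .
\label{err}
\end{equation}

{\em The upper bound for $h_n$.} We will construct a random sequence $\{q_j\}$
from the functions $u_j$ and show that one of its realizations is admissible
and has a large sum. Choose $k$ and an integer $r$ with $u_k(r)\ge e$ and
$A_k+r=h_n(e)$. By Lemma~\ref{Llevel}, it suffices to prove that
\begin{equation}
A_k+r\le V+2R+1 .
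\label{upper}
\end{equation}
This is obvious if $r\le1$, so let $r\ge2$.

Define a Markov chain $X_k=r,X_{k+1},\dots$, with law $\Q$, as follows. Given
$X_{j-1}=s\ge2$, it moves to $X_j=s-1$ with probability $q_j$ and otherwise
stays at $s$, where
$$
q_j:=\frac{G_j(u_j(s-1))}{u_{j-1}(s)},\qquad
1-q_j=\frac{(1-p_j)u_j(s)}{u_{j-1}(s)} .
$$
The chain is stopped at the time $\tau$ when it reaches $1$. Along its
trajectory $u_j(X_j)>0$, so it is well defined and $\tau<n$.

For $k\le j\le\tau$ let $\Lambda_j$ be the sum over $k<i\le j$ of
$\ln(q_i/p_i)$ if the chain moves at step $i$, and of
$\ln\frac{1-q_i}{1-p_i}$ if it does not. As $G_i(z)\le p_iz$, the $i$th term is
at most $\ln\bigl(u_i(X_i)/u_{i-1}(X_{i-1})\bigr)$. Therefore
\begin{equation}
\Lambda_j\le\ln u_j(X_j)-1\le\ln n .
\label{lam}
\end{equation}
Put $q_j:=p_j$ for $j\le k$ and $q_j:=0$ for $j>\tau$, and let $K_j$ correspond
to the random sequence so obtained. Then $M_j:=\Lambda_j-K_j$,
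$k\le j\le\tau$, is a martingale with $M_k=0$ and $M_j\le\ln n$. Let $E$ be the
event that $M_j\ge-1$ for all $j\le\tau$. Stopping the martingale when it first
falls below $-1$, we get $0\le-\Q(E^c)+\Q(E)\ln n$, whence
$$
\Q(E)\ge(1+\ln n)^{-1}\ge e^{-\ell}.
$$
On $E$ the sequence $\{q_j\}$ is admissible, because by~\eqref{lam}
$$
q_j\le\frac1{u_{j-1}(X_{j-1})}\le e^{-1-\Lambda_{j-1}}\le e^{-K_{j-1}},
\qquad k<j\le\tau .
$$
So $\sum_{k<j\le\tau}q_j\le V-A_k$ on $E$. Finally,
$\exp\{\te(r-X_j)-(e^\te-1)\sum_{k<i\le j}q_i\}$ is a supermartingale, and
hence
$$
1\ge e^{-\ell}\exp\bigl\{\te(r-1)-(e^\te-1)(V-A_k)\bigr\}.
$$
By~\eqref{err}, this gives~\eqref{upper}.

{\em The lower bound for $h_n$.} Take an admissible sequence with sum $V$. If
$K_n\le\ell$, then $V\le A_n+2R\le h_n+2R$ by~\eqref{budget} and~\eqref{err},
and we are done. Otherwise let $k$ be the first index with $K_k>\ell$, and
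replace $q_j$ by $p_j$ for all $j\le k$. No $K_j$ increases, so the new
sequence is admissible. By~\eqref{budget} and~\eqref{err}, its sum is at least
$V-2R-1$. From now on $q_j,\ka_j,K_j$ refer to the new sequence. Observe that
$\ka_j=0$ for $j\le k$ and $q_j\le e^{-\ell}$ for $j>k$.

Let $m\le n$ be the last index with $K_m\le\ln n$. Using~\eqref{cap}, we have
\begin{equation}
V-2R-3\le s:=\sum_{j\le m}q_j\le V,\qquad
\sum_{j\le m}q_j\ka_j\le e^{-\ell}\ln n\le1 .
\label{prep}
\end{equation}
Put $r:=\lfloor s-\sqrt{2V\ell}\rfloor$, so that $r\ge V-CR$. We may assume
that $r\ge1$. Let $\tau$ be the stopping time given by Lemma~\ref{Lstop} for
$u_0(r)$, and let $E:=\{\tau\le m\}$.

Now denote by $\Q$ the law under which $I_1,\dots,I_m$ are independent with
means $q_1,\dots,q_m$. By Chernoff's bound,
$$
\Q(E^c)\le\Q(S_m<r)\le e^{-\ell}\le1/3 .
$$
Let $\Lambda_j$ be the logarithm of the density $d\Q/d\pr$ on
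$\si(I_1,\dots,I_j)$. Then $M_j:=\Lambda_j-K_j$ is a $\Q$-martingale with mean
zero, and
\begin{equation}
2r\,u_0(r)\ge\exq\bigl[e^{-\zeta};E\bigr],\qquad
\zeta:=\Lambda_\tau+\ln p_\tau .
\label{change}
\end{equation}
By admissibility, $\zeta\le M_\tau+\ka_\tau+\ln(p_\tau/q_\tau)$ on $E$. We
bound the three terms in turn. Optional stopping and the inequality
$-t\le e^{-t}$ give
$$
\exq[M_\tau;E]=-\exq[M_m;E^c]\le K_m\Q(E^c)+\exq e^{-\Lambda_m}\le2 .
$$
Since $\Q(\tau=j)\le q_j$, we have $\exq[\ka_\tau;E]\le1$ by~\eqref{prep}. For
the same reason $\exq[p_\tau/q_\tau;E]\le A_n$, so Jensen's inequality yields
$$
\exq[\ln(p_\tau/q_\tau);E]\le
\exq\ln\bigl(1+I\{E\}p_\tau/q_\tau\bigr)\le\ln(1+A_n)\le\ell .
$$
Thus $\exq[\zeta\,|\,E]\le\frac32(3+\ell)\le6\ell$. Applying Jensen's
inequality to~\eqref{change}, we obtain
$u_0(r)\ge e^{-6\ell}/(3r)\ge e^{-8\ell}$. By Lemma~\ref{Llevel}
and~\eqref{err},
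$$
V-CR\le r\le h_n(e^{-8\ell})\le h_n+1+8R,
$$
which completes the proof.
\end{proof}

\begin{rema}
Corollary~\ref{Cvar} does not extend to heights of order $\ln\ln n$. Let
$w(j)=(j+1)^{-\alpha}$, $\alpha>1$. Then $H_n\sim\ln\ln n/\ln\alpha$
a.s.~\cite{PS2}, whereas
$$
\limsup_{n\to\infty}\frac{V_n}{\ln\ln n}\le\frac1{\alpha-1}<\frac1{\ln\alpha}.
$$
To see this, fix $c\in(0,\alpha-1)$, $b\ge1$ and a sufficiently small $\ep>0$.
By~\eqref{budget} and~\eqref{cap}, the indices with $q_j\le j^{-1-\ep}$,
$K_{j-1}\le b$ or $K_j>\ln n$ contribute $O(1)$ to the sum of an admissible
sequence. For every other large $j$ we have $K_{j-1}\le(1+\ep)\ln j$ and
$q_j\le e^{-b}$. So $\ka_j\ge cq_jK_{j-1}$ by~\eqref{kl}, and
$\ln(K_j/K_{j-1})\ge cq_j/(1+ce^{-b})$. Now sum over these $j$, and let
$b\to\infty$ and $c\to\alpha-1$.
\end{rema}

\subsection{The case of stretched exponential weights}

For $w(j)=e^{j^\alpha}$, $0<\alpha<1$, and also for the weights
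$\alpha j^{\alpha-1}e^{j^\alpha}$ considered in~\cite{BV}, one has
$p_j\sim\alpha j^{\alpha-1}$. Here $H_n\sim A_n$~\cite{Sen}. The
recursion~\eqref{rec} shows by how much the height exceeds the depth of a
sampled vertex.

\begin{theo}
\label{Tstretch}
If $p_j\sim\alpha j^{\alpha-1}$ for some $\alpha\in(0,1)$, then, as
$n\to\infty$,
$$
\frac{H_n-A_n}{\sqrt{2n^\alpha\ln n}}\pto\sqrt{(1-2\alpha)_+}\,.
$$
\end{theo}

\begin{proof}
Put $d_n:=\sqrt{2n^\alpha\ln n}$ and fix $\de\in(0,1)$. Since
$\si_n^2\sim A_n\sim n^\alpha$, Theorem~\ref{Tconc} allows us to replace $H_n$
by $h_n$.

Let $p:=\min_{j\le n}p_j\sim\alpha n^{\alpha-1}$ and
$z_r:=p\max_k\bar u_k(r)$. By concavity, $g(p_kz/p)\le(p_k/p)g(z)$, so that
Lemma~\ref{Lone} gives
$$
p\bar u_{k-1}(r)\le(1-p_k)p\bar u_k(r)+p_kg(z_{r-1}),\qquad r\ge1 .
$$
Hence $z_r\le g(z_{r-1})$. As $z_1\le1$ and $g(z)\le2z/(2+z)$, we get
$z_r\le2/r$. This is the first of the two bounds
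\begin{equation}
u_k(r)\le1+\frac2{pr},\qquad u_k(r)\le n\,\pr(S_n-S_k\ge r-1),\qquad r\ge1 .
\label{two}
\end{equation}
The second follows by backward induction from $u_k(1)\le n$ and
$G_k(z)\le p_kz$.

Put $L:=2+2/(p\de n^\alpha)$, and suppose that
$A_k+r>A_n+1+\sqrt{2\de}\,d_n$. If $r\ge\de n^\alpha$, then $u_k(r)<L$ by the
first bound in~\eqref{two}. If $r<\de n^\alpha$, then
$A_n-A_k<\de n^\alpha$, and the second bound together with Bernstein's
inequality gives $u_k(r)\le n^{-1+o(1)}<L$, uniformly in $k$ and $r$. So for
large $n$, by Lemma~\ref{Llevel},
$$
h_n\le h_n(L)+1+\Delta(\ln L)\le A_n+2+\sqrt{2\de}\,d_n+\Delta(\ln L).
$$
Since $\ln L=((1-2\alpha)_++o(1))\ln n$ and $\de$ is arbitrary, the upper bound
follows.

As $h_n\ge A_n$, the lower bound is needed only for $\alpha<1/2$. Fix
$c\in(0,1-2\alpha)$ and put
$$
k:=\lceil\de n\rceil,\qquad
r:=\bigl\lceil A_n-A_k+\sqrt{c(1-\de^\alpha)}\,d_n\bigr\rceil .
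$$
By Kolmogorov's exponential bounds (see e.g.\ Section~5.2 in~\cite{St}), a sum
of independent centred r.v.'s bounded by one, with total variance $s^2$,
exceeds $ts$ with probability $\exp\{-(1+o(1))t^2/2\}$ when $t\to\infty$ and
$t=o(s)$. Thus $\pr(S_n-S_k\ge r)=n^{-c+o(1)}$, and by Lemma~\ref{Lstop}
$$
u_k(r)\ge\frac{\pr(S_n-S_k\ge r)}{2r\max_{k<j\le n}p_j}
=n^{1-2\alpha-c+o(1)}\ge1
$$
for large $n$. Therefore $h_n\ge A_k+r$. It remains to let $\de\to0$ and
$c\to1-2\alpha$.
\end{proof}

\section{The case of i.i.d.\ random weights}
\label{Sec4}

In this section $w(0),w(1),\dots$ are independent copies of a r.v.\ $w>0$, and
$\gamma$ is Euler's constant.

\begin{theo}
\label{Tiid}
With probability one,
$$
\lim_{n\to\infty}\frac{H_n}{\ln n}=
\begin{cases}
e&\text{if }\exn w<\infty,\\
e^\gamma&\text{if }x\,\pr(w>x)\to c\in(0,\infty)\text{ as }x\to\infty,\\
1&\text{if }\pr(w>x)\text{ varies regularly with index }-\alpha\in(-1,0].
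\end{cases}
$$
\end{theo}

\begin{rema}
Under the stronger condition $\exn w^{1+\ep}<\infty$, the first case is
contained in~\cite{Sen}. In the second case $W_n=n^{1+o(1)}$ and
$A_n\sim\ln n$, exactly as in the first. So the condition
$W_n=n^{\lambda+o(1)}$, proposed in~\cite{PS2} as the domain of the behaviour
found in~\cite{PS1}, does not by itself determine the leading constant.
\end{rema}

We first establish two properties of the environment.

\begin{lemo}
\label{LA}
For any distribution of $w$, one has $A_n\sim\ln n$ a.s.
\end{lemo}

\begin{proof}
By symmetry, the conditional mean of $p_j$ given $W_j,w(j+1),w(j+2),\dots$ is
$1/(j+1)$. The r.v.'s $p_i$, $i>j$, are functions of the conditioning
variables, so the $p_j$ are uncorrelated. Hence
$\Var A_n\le\exn A_n\sim\ln n$. Chebyshev's inequality gives the assertion
along $n=\lceil e^{i^2}\rceil$, $i\ge1$, and $A_n$ is monotone.
\end{proof}

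Let $\nu_n$ be the measure on $\R^2$ that places the mass $p_j/\ln n$ at the
point $(\ln j/\ln n,\ \ln w(j)/\ln n)$ for each $j=1,\dots,n$.

\begin{lemo}
\label{Lnu}
If $x\,\pr(w>x)\to c\in(0,\infty)$, then a.s.\ $\ln W_n\sim\ln n$ and $\nu_n$
converges weakly to the measure $t^{-1}I\{0<y<t<1\}\,dt\,dy$.
\end{lemo}

\begin{proof}
Rescaling the weights, we may take $c=1$. Then
$\exn\min\{w,x\}\sim\exn[w;\,w\le x]\sim\ln x$. For $\ep\in(0,1)$ the sum
$\sum_{j\le n}\min\{w(j),n^{1-\ep}\}$ has mean $(1-\ep+o(1))n\ln n$. By
Chernoff's bound, for large $n$ it falls below $1-\ep$ times its mean with
probability at most $\exp(-n^\ep)$. Hence $\liminf W_n/(n\ln n)\ge1$ a.s. Also,
$\exn w^\beta<\infty$ for $0<\beta<1$, so $W_n=o(n^{1/\beta})$ a.s.\ by the
Marcinkiewicz--Zygmund law. This proves the first assertion.

The r.v.'s $\tilde p_j:=\min\{1,w(j)/(j\ln j)\}$, $j\ge2$, are independent and
bounded, with $\exn\tilde p_j\sim1/j$ and
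$\exn[\tilde p_j;\,w(j)\le j^z]\sim z/j$ for $z\in(0,1)$. By the strong law of
large numbers, a.s.
$$
\sum_{j=2}^n\tilde p_j\sim\ln n,\qquad
\sum_{j=2}^n\tilde p_jI\{w(j)\le j^z\}\sim z\ln n .
$$
We have shown that $p_j\le(1+o(1))\tilde p_j$. Together with Lemma~\ref{LA},
this implies that $\sum_{j=2}^n|p_j-\tilde p_j|=o(\ln n)$. Consequently, a.s.\
$\nu_n(\R^2)\to1$ and $\nu_n\{(t,y):t\le s,\ y\le zt\}\to sz$ for all rational
$s,z\in(0,1)$. So in the coordinates $(t,y/t)$ the limit is the uniform
distribution on the unit square, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tiid}]
Since $V_n\ge A_n\sim\ln n$, Corollary~\ref{Cvar} reduces the problem to
finding the limit of $V_n/\ln n$ in almost every environment. Below, all the
$o(1)$ terms are uniform over admissible sequences.

Two general observations will be used. Put $\omega(\de):=2/\ln(1/\de)$ for
$\de\in(0,1)$. By~\eqref{budget} with $\te=\ln(1/\de)$ and by~\eqref{cap}, for
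any admissible sequence and any sets $B=B(n)$,
\begin{equation}
\sum_{j\in B}p_j\le(\de+o(1))\ln n\quad\text{implies}\quad
\sum_{j\in B}q_j\le(\omega(\de)+o(1))\ln n .
\label{small}
\end{equation}
Next, suppose that $q_j=p_j$ for $j\le k$, and that for $j>k$ either $q_j=0$ or
$q_j=e^{\te_j}p_j\le1$. We have
$\ka(q,p)\le q\ln(q/p)-q+q^2-\ln(1-p)$ and
$\prod_{k<i<j}(1-p_i)=W_k/W_{j-1}$. So for $j>k$ with $q_j>0$,
\begin{equation}
\ln q_j+K_{j-1}\le\te_j+\ln\frac{w(j)}{W_k}+\sum_{k<i<j}q_i(\te_i-1+q_i).
\label{test}
\end{equation}
The sequence is admissible if the right-hand side is negative for all such $j$.

\medskip
{\em The case $\exn w<\infty$.} By~\eqref{budget} with $\te=1$
and~\eqref{cap},
$$
V_n\le2+\ln n+(e-1)A_n\sim e\ln n .
$$
For the lower bound fix a large $b$, and take $q_j=p_j$ for $j\le k$ and
$q_j=ep_jI\{w(j)\le b\}$ for $j>k$. As $W_j\sim j\,\exn w$, the right-hand side
of~\eqref{test} is at most $1+\ln(b/W_k)+\sum_{i>k}(eb/W_i)^2$, which is
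negative for a large fixed $k$. By the strong law of large numbers,
$$
\sum_{j\le n}q_j\sim e\,\frac{\exn[w;\,w\le b]}{\exn w}\,\ln n ,
$$
and we let $b\to\infty$.

\medskip
{\em The case of a regularly varying tail with $\alpha<1$.} Only an upper bound
is needed. By Karamata's theorem~\cite{BGT}, $m(x):=\exn\min\{w,x\}$ varies
regularly with index $1-\alpha>0$. Fix a small $\de>0$. Given
$w(0),\dots,w(j-1)$, the conditional mean of $p_jI\{p_j\le\de\}$ is at most
$m(2\de W_{j-1})/W_{j-1}$, while that of $p_j$ is at least
$m(W_{j-1})/(2W_{j-1})$. The ratio of these bounds tends to
$\de':=2(2\de)^{1-\alpha}$. By the strong law for martingales, a sum of adapted
$[0,1]$-valued r.v.'s a.s.\ equals $1+o(1)$ times the sum of their conditional
means, plus $O(1)$. Hence
$$
\sum_{j\le n}p_jI\{p_j\le\de\}\le(\de'+o(1))\ln n .
$$

Now take an admissible sequence. By~\eqref{small}, the indices with
$p_j\le\de$ contribute at most $(\omega(\de')+o(1))\ln n$ to its sum. Those
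with $K_{j-1}\le2\ln(1/\de)$ contribute at most $(1+o(1))A_n$,
by~\eqref{budget} with $\te=(\ln n)^{-1/2}$. For all the others
$q_j\le\de^2\le\de p_j$. So $\limsup V_n/\ln n\le1+\de+\omega(\de')$, and we
let $\de\to0$.

\medskip
{\em The case $x\,\pr(w>x)\to c$: the lower bound.} Define $\te(t)$, $0<t<1$,
by
$$
\int_{\te(t)}^\infty\frac{e^{-x}}x\,dx=\ln\frac1t .
$$
This function is smooth and increases from $0$ to $\infty$. Differentiation and
the classical expansion of the exponential integral give
\begin{equation}
\te'(t)=\frac{\te(t)e^{\te(t)}}t,\qquad
t=e^\gamma\te(t)\exp\Bigl(-\int_0^{\te(t)}\frac{1-e^{-x}}x\,dx\Bigr).
\label{theta}
\end{equation}
Put $y(t):=e^\gamma\te(t)e^{-\te(t)}$ and $f(t):=e^{\te(t)}y(t)/t$. It follows
from~\eqref{theta} that
\begin{equation}
0<y(t)<t,\qquad y'=(1-\te)f,\qquad f=e^{\gamma-\te}\te' .
\label{yf}
\end{equation}

Fix $0<s<s'<1$, and write $k=\lfloor n^s\rfloor$ and $t_j=\ln j/\ln n$. Let
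$q_j=p_j$ for $j\le k$, $q_j=0$ for $j>n^{s'}$, and
$$
q_j=e^{\te(t_j)}p_j\,I\{w(j)\le n^{y(t_j)}\},\qquad k<j\le n^{s'} .
$$
Since $y(t)<t$ and $\ln W_j\sim\ln j$, we have $\max_{j>k}q_j\to0$. By
Lemma~\ref{Lnu} and~\eqref{yf}, uniformly in $k<j\le n^{s'}$,
$$
\frac1{\ln n}\sum_{k<i<j}q_i(\te(t_i)-1+q_i)
=\int_s^{t_j}(\te-1)f\,dt+o(1)=y(s)-y(t_j)+o(1).
$$
So, when $q_j>0$, the right-hand side of~\eqref{test} is at most
$(y(s)-s+o(1))\ln n$, and the sequence is admissible for large $n$. Therefore
$$
\liminf_{n\to\infty}\frac{V_n}{\ln n}\ge\int_s^{s'}f\,dt
=e^\gamma\bigl(e^{-\te(s)}-e^{-\te(s')}\bigr),
$$
which tends to $e^\gamma$ as $s\to0$ and $s'\to1$.

\medskip
{\em The case $x\,\pr(w>x)\to c$: the upper bound.} Fix $s\in(0,1/2)$ and an
integer $J\ge1$. Put $\de:=(1-2s)/J$, $s_i:=s+i\de$ and
$B_i:=\{j:\,n^{s_i}<j\le n^{s_{i+1}}\}$. For an admissible sequence let
$$
x_i:=\frac1{\ln n}\sum_{j\in B_i}q_j\quad(0\le i<J),\qquad
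z_i:=s_i+3\de-\frac{K_{\lfloor n^{s_i}\rfloor}}{\ln n}\quad(0\le i\le J).
$$
By admissibility,
\begin{equation}
q_j\le n^{z_i-s_i-3\de},\qquad j\in B_i .
\label{qb}
\end{equation}
For large $n$ we have $W_j\le n^{s_i+2\de}$ on $B_i$. So if $j\in B_i$ and
$w(j)>n^{z_i}$, then $q_j\le n^{-\de}p_j$, and the first inequality
in~\eqref{kl} gives $\te q_j-\ka_j\le-(1-o(1))p_j$ for any fixed $\te>0$. For
the remaining $j\in B_i$ we use $\te q_j-\ka_j\le(e^\te-1)p_j$.

By Lemma~\ref{Lnu}, the $\nu_n$-measure of $(s_i,s_{i+1}]\times\R$ is
$\de+o(1)$, and that of $(s_i,s_{i+1}]\times(-\infty,z]$ is at most
$\de z_+/s_i+o(1)$, uniformly in $z$. Summing over $B_i$, we obtain
\begin{equation}
\te x_i+z_{i+1}\le z_i+\frac{\de e^\te(z_i)_+}{s_i}+o(1).
\label{block}
\end{equation}

Let $l$ be the first index with $z_l\le0$ ($l=J+1$ if there is none). For
$i\ge l$, \eqref{block} shows that $z_i\le o(1)$, and then $x_i=o(1)$
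by~\eqref{qb}. If $1\le l\le J$, then $x_{l-1}\le\omega(\de)+o(1)$
by~\eqref{small}. For $i\le l-2$ apply~\eqref{block} with $\te=\te(s_{i+1})$.
The differential equation in~\eqref{theta} gives
$$
\frac{1+\de e^{\te(s_{i+1})}/s_i}{\te(s_{i+1})}=\frac1{\te(s_i)}+O(\de^2),
$$
where the implied constant depends on $s$ only. As $0<z_i\le4$, it follows that
$$
x_i+\frac{z_{i+1}}{\te(s_{i+1})}\le\frac{z_i}{\te(s_i)}+O(\de^2)+o(1).
$$
These inequalities telescope. Since $z_0\le s+3\de$ and $z_i>0$ for $i<l$,
$$
\sum_{i\le l-2}x_i\le\frac{s}{\te(s)}+O(\de)+o(1).
$$
The indices $j\le n^s$ and $j>n^{1-s}$ are covered by~\eqref{small}. Letting
$n\to\infty$ and then $J\to\infty$, we arrive at
$$
\limsup_{n\to\infty}\frac{V_n}{\ln n}\le\frac s{\te(s)}+2\omega(s).
$$
By~\eqref{theta}, the right-hand side tends to $e^\gamma$ as $s\to0$. This
completes the proof.
\end{proof}

\end{document}
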